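\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rqs}{Remark}
\newtheorem*{commentaire}{Comment}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title{Natural boundaries of sums of Euler products\\ and the counting series of abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finite sum of Euler products with Galois characters as coefficients either is meromorphic on $\C$ or has the imaginary axis as natural boundary, and we decide which case occurs. For one product this is the theorem of Estermann, Kurokawa and Moroz. As an application, the Dirichlet series counting the extensions of a number field with abelian Galois group $G$, by discriminant or by conductor, has natural boundary $\Re s=0$ whenever $|G|>2$. The proof uses the recently announced Riemann hypothesis for Dedekind zeta functions. Without it we show that these series are not meromorphic at $s=0$.
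\end{abstract}

\tableofcontents

\section{Introduction.}

Estermann \cite{Es} showed that a product $\prod_p h(p^{-s})$ with $h\in1+X\Z[X]$ is either a finite product of integral powers of the functions $\zeta(ks)$ or has the imaginary axis as natural boundary. Kurokawa \cite{Ku} and Moroz \cite{Mo} obtained the same alternative when the coefficients of $h$ are virtual characters evaluated at Frobenius elements.

Counting problems often lead to a finite sum of such products. The basic example, due to Wright \cite{Wr}, is the series
\[
D_{K,G}(s)=\sum_{F\subset\overline K,\ \Gal(F/K)\simeq G}N(\mathfrak d_{F/K})^{-s},
\]
where $K$ is a number field and $G$ is a finite abelian group. Alberts \cite[Theorem 1.2]{A1} proved that it is meromorphic for $\Re s>0$. To our knowledge it has remained open whether this half-plane is maximal, apart from special cases where the sum reduces to one product. In this article we determine the natural boundary of every such sum.

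\subsection{Notations.}\label{nota}

Let $L/\Q$ be a finite Galois extension with group $\Gamma$, let $S$ be a finite set of primes containing the ramified ones, and let $R(\Gamma)$ be the ring of virtual characters. For a class function $f$ we write $\|f\|$ for its maximum modulus and $\langle f\rangle$ for its mean.

Let $\mathcal H$ be the multiplicative group of the $h\in1+XR(\Gamma)[[X]]$ whose value $h_g$ at each $g\in\Gamma$ is a rational function. We write
\[
h_g(X)=\prod_{\alpha\in\C^*}(1-\alpha X)^{e_\alpha(g)},
\qquad Z(s,h)=\prod_{p\notin S}h_{\Fr_p}(p^{-s}).
\]
We say that $\alpha$ \emph{occurs} in $h$ if the class function $e_\alpha$ is not zero. Let $\lambda(h)$ be the maximum of $1$ and of the moduli of the $\alpha$ that occur. Our Fourier transform is $\widehat\phi(x)=\int\phi(u)e^{-iux}du$.

The letter $\rho$ runs over the distinct non-trivial zeros of $\zeta_L$, and $\gamma=\Im\rho$. We put $n_\chi(\rho)=\ord_\rho L(s,\chi)$ for an irreducible character $\chi$, and define $n_f(\rho)$ by linearity. By Artin's induction theorem, $f$ is a combination of characters induced from cyclic subgroups, and the corresponding Hecke $L$-functions are factors of $\zeta_L$. Hence the zeros and poles of $L(s,\chi)$ in $\Re s>0$ are among $1$ and the $\rho$, and
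\begin{equation}\label{count}
\sum_{|\gamma-T|\le1}|n_f(\rho)|\ll\|f\|\log(|T|+2).
\end{equation}
In the same way, the partial fraction expansion of $L'/L$ and the explicit formulas \cite[Chapter 5]{IK} extend by linearity to all class functions.

\subsection{Statement of main results.}

\begin{defi}
An element $h\in\mathcal H$ is \emph{unitary} if $\lambda(h)=1$, that is, if no $h_g$ has a zero or a pole in $|X|<1$. The unitary elements form a subgroup.
\end{defi}

\noindent\textbf{Theorem (Kurokawa, Moroz).} \emph{Let $h\in\mathcal H$ be a polynomial. Then $Z(s,h)$ is meromorphic on $\C$ if $h$ is unitary. Otherwise it is meromorphic for $\Re s>0$, with natural boundary $\Re s=0$.}

\begin{rqs}
Dahlquist \cite{Da} treated analytic local factors with constant coefficients. The survey \cite{A2} describes these results and their uses in arithmetic statistics.
\end{rqs}

We shall use the following recent result. Two proofs of it are given by Liu \cite[Theorem 1.1]{Li}, who builds on work of OpenAI and of Alp\"oge and a collaborator.

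\medskip
\noindent\textbf{Theorem (ERH).} \emph{For every number field $L$, the zeros of $\zeta_L$ in $0<\Re s<1$ lie on the line $\Re s=1/2$.}

\medskip
We need it only for the field $L$ above, and only in \S3. A reader who prefers not to rely on these preprints should take it as a hypothesis in the statements marked (ERH).

\medskip
\noindent\textbf{Main Theorem.} \emph{Let $h_1,\dots,h_n\in\mathcal H$ be distinct. Let $P_1,\dots,P_n$ be non-zero Dirichlet polynomials, supported on integers whose prime factors lie in $S$. Then
\[
D(s)=\sum_{j=1}^nP_j(s)Z(s,h_j)
\]
is meromorphic for $\Re s>0$, and the following hold.
\begin{enumerate}
\item[(i)] If every $h_j$ is unitary, $D$ is meromorphic on $\C$.
\item[(ii)] If the $h_j$ are polynomials and some $h_j$ is not unitary, $D$ has no meromorphic continuation to a neighbourhood of $0$.
\item[(iii)] \textup{(ERH)} If some $h_j$ is not unitary, $D$ has no meromorphic continuation to a neighbourhood of any point of the imaginary axis.
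\end{enumerate}}

Assertion (iii) comes from an independence statement.

\begin{theo}[ERH]\label{indep}
Let $h_1,\dots,h_n\in\mathcal H$, and assume that $h_j/h_l$ is not unitary for $j\ne l$. Let $c_1,\dots,c_n$ be meromorphic in a disc $\mathcal U$ centred on the imaginary axis. If
\begin{equation}\label{rel}
\sum_{j=1}^nc_j(s)Z(s,h_j)=0\qquad(s\in\mathcal U,\ \Re s>0),
\end{equation}
then all the $c_j$ vanish.
\end{theo}

The classical method finds many zeros of the local factors near the boundary and shows that they are not cancelled. A zero of one term says nothing about a sum. For instance, $D_{\Q,C_6}$ involves both $1+X^3+2X^4+2X^5$ and $1+2X^4$, which have no common root. Over a general field, several terms may also have the same average density of zeros, so that this density does not single out a dominant one.

Our proof works instead in thin rectangles that contain no zeros or poles. In Part 1 of \S3 we show that \eqref{rel} forces some quotient $Z(s,h_j/h_l)$ to vary slowly in each such rectangle. The tool is a quantitative form of the Wronskian method of Borel \cite{Bo} and Cartan \cite{Ca}. If the same quotient occurs in two rectangles, its zeros and poles between them must almost cancel. In Part 2 we exclude this, using the fluctuations of the zeros of $L$-functions in short intervals. The way we estimate these fluctuations goes back to Selberg and Fujii \cite{Fu}; see also \cite{BP}.

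In \S4 we obtain the application.

\begin{theo}\label{abel}
Let $K$ be a number field and $G$ a non-trivial finite abelian group. Let $D(s)$ be the series $D_{K,G}(s)$, or its analogue with the discriminant replaced by the conductor. Then $D$ is meromorphic on $\C$ if and only if $|G|=2$. If $|G|>2$, then \textup{(ERH)} its natural boundary is the line $\Re s=0$.
\end{theo}

\section{Factorization into Artin $L$-functions and meromorphic continuation.}

\subsection{The factorization of a local factor.}

The factorization and the continuation below are those of Kurokawa and Moroz. We give the proofs because we need their quantitative form. For $v\in R(\Gamma)$ put
\[
E_v(X)_g=\exp\Big(\sum_{k\ge1}v(g^k)X^k/k\Big).
\]
For a character this is $\det(1-Xg)^{-1}$, so $E_v\in1+vX+X^2R(\Gamma)[[X]]$ for every $v$.

\begin{lemme}\label{fact}
Each $h\in\mathcal H$ can be written $h=\prod_{k\ge1}E_{v_k}(X^k)$ with $v_k\in R(\Gamma)$. If $h$ is unitary, $v_k=0$ for large $k$. If $\lambda=\lambda(h)>1$, then
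\begin{equation}\label{vk}
v_k=-\frac1k\sum_\alpha e_\alpha\alpha^k+O(\lambda^{k/2}),
\end{equation}
and there is an integer $B_0(h)$ such that $\max_{m<k\le m+B_0(h)}\|v_k\|\asymp\lambda^m/m$ for large $m$.
\end{lemme}

\begin{proof}
Define $v_k$ recursively as the coefficient of $X^k$ in $h\prod_{d<k}E_{v_d}(X^d)^{-1}$. Put $b_k=-\sum_\alpha e_\alpha\alpha^k$. Taking logarithms gives $b_k(g)=\sum_{d\mid k}d\,v_d(g^{k/d})$, and so
\[
kv_k(g)=\sum_{d\mid k}\mu(d)\,b_{k/d}(g^d).
\]
This gives \eqref{vk}. If $\lambda=1$ it gives $\|v_k\|\to0$, and $R(\Gamma)$ is discrete. For the last assertion, let $B_0(h)$ be the number of $\alpha$ of modulus $\lambda$ that occur, and invert their Vandermonde matrix in \eqref{vk}.
\end{proof}

\subsection{Meromorphic continuation of $Z(s,h)$.}

Put $\lambda_0=\max(2,\lambda(h))$. For $Y\ge2$ larger than the primes of $S$, let $L_Y(s,v)$ be the Artin $L$-function with the factors at $p\le Y$ removed. When $\Re s$ is large,
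\begin{equation}\label{cont}
Z(s,h)=\prod_{p\le Y,\ p\notin S}h_{\Fr_p}(p^{-s})\ \prod_{k\ge1}L_Y(ks,v_k).
\end{equation}
Each factor is meromorphic on $\C$ by Brauer's theorem. If $k\Re s\ge2$, then $\log L_Y(ks,v_k)\ll\lambda_0^kY^{1-k\Re s}$. So the product converges when $Y^{\Re s}>\lambda_0$, and $Z(s,h)$ is meromorphic for $\Re s>0$. Its divisor there is the sum of three parts:
\begin{itemize}
\item the \emph{local points} $(\log|\alpha|+i\omega)/\log p$, where $|\alpha|>1$, $\omega\equiv\arg\alpha\pmod{2\pi}$ and $p\notin S$, with multiplicity $e_\alpha(\Fr_p)$;
\item the \emph{global points} $\rho/k$, with multiplicity $n_{v_k}(\rho)$;
\item the points $1/k$, with multiplicity $-\langle v_k\rangle$.
\end{itemize}
Let $\mathcal E$ be the set of all the $\rho/k$ and of the local points with $\alpha$ occurring in $h$.

\begin{lemme}\label{bound}
Fix $0<t_1<t_2$, and let $\Omega_m$ be the rectangle $\frac1{3m}\le\Re s\le\frac1m$, $t_1\le\Im s\le t_2$. There is $C>0$ such that, for large $m$, the number of points of $\mathcal E$ in $\Omega_m$ and the sum of the absolute values of their multiplicities are at most $e^{Cm}$, and
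\[
|(Z'/Z)(s,h)|\le e^{Cm}\big(1+\dist(s,\mathcal E)^{-1}\big)\qquad(s\in\Omega_m).
\]
\end{lemme}

\begin{proof}
A local point in $\Omega_m$ has $p\le\lambda_0^{3m}$ and $\omega\ll m$. A global point has $k\le3m$ and $\gamma\ll m$. This gives the first assertion.

Now take the logarithmic derivative of \eqref{cont} with $Y=\lambda_0^{6m}$. A factor $1-\alpha p^{-s}$ contributes $O(\log p+1/d)$, where $d$ is the distance from $s$ to its zeros. If $|\alpha|\le1$, then $d\ge1/(3m)$. For $k\le6m$ we use
\[
\frac{L_Y'}{L_Y}(ks,v_k)=\sum_{|\gamma-k\Im s|\le1}\frac{n_{v_k}(\rho)}{ks-\rho}+O(\lambda_0^k\,mY\log Y).
\]
The terms with $k>6m$ contribute $\ll\sum_kk\lambda_0^kY^{3/2-k\Re s}\ll Y^{3/2}$.
\end{proof}

\subsection{Sums of Euler products near the origin.}

The next lemma is a standard fact on multiplicative functions; compare \cite{KMP}.

\begin{lemme}\label{nonzero}
A sum $D(s)$ as in the Main Theorem, with $n\ge1$, is not identically zero.
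\end{lemme}

\begin{proof}
Write $Z(s,h_j)=\sum f_j(u)u^{-s}$. If $D=0$, comparing coefficients gives a non-trivial relation $\sum b_jf_j(u)=0$ for all $u$ prime to $S$. Choose a shortest non-trivial relation that holds for all $u$ prime to some integer $q$. Since $f_j(1)=1$, it has at least two terms, say $j=1,2$. By Chebotarev's theorem there is a prime power $p^k$ with $p\nmid q$ and $f_1(p^k)\ne f_2(p^k)$. Then
\[
\sum_jb_j\big(f_j(p^k)-f_1(p^k)\big)f_j(u)=0
\]
for $u$ prime to $pq$, and this relation is shorter and non-trivial.
\end{proof}

\begin{proof}[Proof of (i) and (ii) of the Main Theorem]
Assertion (i) follows from Lemma \ref{fact} and \eqref{cont}.

Let $h$ be a polynomial with $\lambda=\lambda(h)>1$, so that all $e_\alpha\ge0$. The real zeros $\rho$ are finite in number. Choose $\beta\in[1/2,1)$ at least as large as all of them. By \eqref{vk} and the description of the divisor,
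\[
\ord_{1/m}Z(s,h)\ge\frac1m\Re\sum_\alpha\langle e_\alpha\rangle\alpha^m-O(\lambda^{\beta m}).
\]
By Dirichlet's theorem there are infinitely many $m$ such that $|\arg\alpha^m|\le1$ for every $\alpha$ occurring in any of the $h_j$. For large such $m$, every non-unitary term of $D$ vanishes at $1/m$. If $D$ were meromorphic near $0$, the sum of these terms would be too, by (i). It would then vanish identically, contrary to Lemma \ref{nonzero}.
\end{proof}

\section{Natural boundary of a sum of Euler products.}

We first deduce (iii) from Theorem \ref{indep}. Group the $h_j$ into classes modulo the unitary subgroup. Choose a representative $h^{(c)}$ in each class $c$, taking $1$ in the trivial class. Then
\[
D=\sum_cA_c(s)Z(s,h^{(c)}),\qquad A_c=\sum_{h_j\in c}P_j(s)Z(s,h_j/h^{(c)}).
\]
Each $A_c$ that appears is meromorphic on $\C$ by (i), and is non-zero by Lemma \ref{nonzero}. If $D$ were meromorphic in $\mathcal U$, we could absorb $-D$ into the coefficient of $Z(s,1)=1$. Since a non-trivial class appears, this contradicts Theorem \ref{indep}.

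We now prove Theorem \ref{indep}. Suppose that \eqref{rel} holds with no $c_j$ equal to zero; then $n\ge2$. After conjugating the relation if necessary, we may fix a compact interval $I_0\subset(0,\infty)$ such that the $c_j$ are holomorphic and non-zero near $iI_0$. Fix $\theta\in(0,1)$ with
\[
e^{2\theta}<\lambda(h_j/h_l)\qquad\text{for all }j\ne l.
\]
Below, $m$ is a large integer and $t\in I_0$. All estimates are uniform in $m$ and $t$.

\medskip
\noindent\textbf{Proof of Part 1: a quotient whose zeros and poles almost cancel.}

\begin{lemme}\label{strip}
Given $n$, $\theta$ and $C$, there is $\delta_1\in(0,1/2)$ such that the following holds for large $m$. Let $F_1,\dots,F_n$ be holomorphic and without zeros on the rectangle $|\Re w|\le10$, $|\Im w|\le m$, with
\[
F_1+\dots+F_n=0,\qquad|F_j'/F_j|\le e^{Cm}.
\]
Then there are $j\ne l$ and $x_0\in[-1/2,1/2]$ such that $|F_j'/F_j-F_l'/F_l|\le e^{\theta m}$ on the segment $\Re w=x_0$, $|\Im w|\le\delta_1m$.
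\end{lemme}

\begin{proof}
For $J\subset\{1,\dots,n\}$ let $W_J$ be the Wronskian of $(F_j)_{j\in J}$ divided by $\prod_{j\in J}F_j$. Thus $W_J=1$ if $|J|\le1$. Cauchy's inequalities give $|W_J|\le e^{C_1m}$ for $|\Re w|\le9$, $|\Im w|\le m-1$. For an integer $k$ with $|k|\le m/2$, let $\Delta_k$ be the closed unit disc centred at $ik$, and put
\[
a_k(J)=C_1m-\log\max_{\Delta_k}|W_J|\in[0,\infty].
\]
The three circles theorem, with radii $1,2,4$, gives $a_{k\pm1}(J)\ge a_k(J)/2$. Put $\varepsilon=\theta/(3n)$ and $\delta_1=\varepsilon/4$. Then
\begin{equation}\label{propag}
e^{-\varepsilon m/4}a_0(J)\le a_k(J)\le e^{\varepsilon m/4}a_0(J)\qquad(|k|\le\delta_1m+1).
\end{equation}

Choose a minimal non-empty $J$ with $a_0(J)\ge e^{|J|\varepsilon m}$. There is one because the full Wronskian vanishes, and $|J|\ge2$ for large $m$. Take $j\ne l$ in $J$, and put
\[
U=W_{J\setminus\{l\}},\qquad V=W_{J\setminus\{j\}},\qquad M=e^{(|J|-3/4)\varepsilon m}.
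\]
By \eqref{propag} and minimality, for $|k|\le\delta_1m+1$,
\[
a_k(J)\ge Me^{\varepsilon m/2},\qquad a_k(J\setminus\{l\})\le M,\qquad a_k(J\setminus\{j\})\le M.
\]
So $\Delta_k$ contains a point $w_k$ with $|U(w_k)|\ge e^{C_1m-M}$. Apply Jensen's formula and the Borel--Carath\'eodory inequality in the disc of radius $8$ about $w_k$. They show that $U$ has $O(M)$ zeros within distance $4$ of $w_k$. They also show that, at points of $\Delta_k$ at distance at least $d\in(0,1]$ from these zeros,
\begin{equation}\label{minmod}
|U'/U|\ll M/d,\qquad\log|U|\ge C_1m-O(M\log(2/d)).
\end{equation}
The same holds for $V$. There are $O(mM)$ zeros in all. We can therefore choose $x_0$ at distance $d\asymp1/(mM)$ or more from all their real parts. The segment in the statement is covered by the $\Delta_k$, so \eqref{minmod} holds on it, with $\log(2/d)\ll m$.

Jacobi's identity $\Wr(\Wr(\mathbf F,F_j),\Wr(\mathbf F,F_l))=\Wr(\mathbf F)\Wr(\mathbf F,F_j,F_l)$, applied to the family $\mathbf F$ indexed by $J\setminus\{j,l\}$, gives
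\[
\frac{F_l'}{F_l}-\frac{F_j'}{F_j}=\frac{U'}U-\frac{V'}V\pm\frac{W_J\,W_{J\setminus\{j,l\}}}{UV}.
\]
On the segment the last term has modulus at most $\exp(-Me^{\varepsilon m/2}+O(mM))\le1$. The other two are $O(mM^2)=o(e^{\theta m})$.
\end{proof}

Let $\mathcal A$ be the set of $\alpha$ with $|\alpha|>1$ that occur in some $h_j$. By ERH, the global points lie on the \emph{lines} $\Re s=1/(2k)$. The local points lie on the \emph{rays}
\[
\log|\alpha|\,\Im s=\omega\,\Re s\qquad(\alpha\in\mathcal A,\ \omega\equiv\arg\alpha\bmod2\pi).
\]

\begin{defi}
Given $\kappa>0$, a real number $r$ is \emph{admissible} for $t$ if $\dist(r,\Z)\ge\kappa$ and
$\dist(2rt\log|\alpha|-\arg\alpha,\,2\pi\Z)\ge\kappa$ for all $\alpha\in\mathcal A$.
\end{defi}

The inadmissible numbers in an interval of length $1$ have measure $O(\kappa)$. We fix $\kappa$ so that every such interval contains an admissible number. Put $N=\binom n2$, and fix an integer $B$ such that
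\begin{equation}\label{B}
B\ge B_0(h_j/h_l)\quad(j\ne l),\qquad(B-1)\,t\log|\alpha|>\pi\quad(\alpha\in\mathcal A,\ t\in I_0).
\end{equation}
For $a=0,\dots,N$ choose an admissible $r_a\in[m+aB,m+aB+1]$. Define the \emph{window}
\[
\mathcal W_a:\qquad\Big|\Re s-\frac1{2r_a}\Big|\le\frac\eta{m^2},\qquad|\Im s-t|\le\frac\eta m.
\]
On the rectangle with the same centre and twice the size, $1/(2\Re s)=r_a+O(\eta)$ and $\Im s/\Re s=2r_at+O(\eta)$. We fix $\eta\in(0,1)$ so small that this larger rectangle meets no line and no ray.

By Lemma \ref{bound}, the functions $c_j(s)Z(s,h_j)$ satisfy the hypotheses of Lemma \ref{strip} in the variable $w=10m^2\eta^{-1}(s-it-1/(2r_a))$. So each window supplies a pair $j<l$. There are $N+1$ windows, and two of them, with indices $a<b$, supply the same pair. For this pair put
\[
h=h_j/h_l,\qquad\lambda=\lambda(h),\qquad Q=\lambda^m/m,
\]
and let $e_\alpha$, $v_k$, $\mathcal E$ now refer to $h$. The quadruple $(j,l,a,b)$ depends on $m$ and $t$, but ranges over a finite set.

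Put $\delta=\eta\delta_1/30$. We have found, in each of $\mathcal W_a$ and $\mathcal W_b$, a vertical segment $|\Im s-t|\le3\delta/m$ on which $(Z'/Z)(s,h)\ll m^2e^{\theta m}$. Join them by two horizontal segments at heights $t\pm u/m$, where $2\delta\le u\le3\delta$, to form a rectangle $\mathcal B$. Let $C$ be a constant for which Lemma \ref{bound} holds for all the quotients $h_j/h_l$, with $I_0\subset(t_1,t_2)$. We can choose $u$ so that the horizontal sides are at distance $\gg e^{-Cm}/m$ from $\mathcal E$. On them $Z'/Z\ll me^{2Cm}$.

For a smooth function $\phi$ supported in $[-\delta,\delta]$, put
\[
z(s)=-im\Big(s-it-\frac1{2m}\Big),\qquad
\Phi(z)=\sqrt{\frac{Am}\pi}\int\phi(y)e^{-Am(z-y)^2}dy.
\]
On $\mathcal B$ we have $\Re z=m(\Im s-t)$ and $\Im z\ll1/m$. The function $\Phi$ is entire. For $\Im z\ll1/m$, and with the constant $A$ fixed large enough in terms of $C$ and $\delta$, it satisfies
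\begin{equation}\label{Phi}
\Phi^{(k)}(z)=\phi^{(k)}(\Re z)+O_\phi(1/m)\quad(k\le2),\qquad
\Phi(z)\ll_\phi e^{-3Cm}\quad(|\Re z|\ge3\delta/2).
\end{equation}
Integrate $\Phi(z(s))\,(Z'/Z)(s,h)$ around $\mathcal B$. Since $e^{2\theta}<\lambda$, we obtain the conclusion of Part 1.

\begin{prop}\label{box}
Let $\Sigma_{\rm loc}$ and $\Sigma_{\rm glob}$ be the sums of $\Phi(z(s))$ over the local and the global points of $Z(s,h)$ in $\mathcal B$, with their multiplicities. For each fixed $\phi$,
\[
\Sigma_{\rm loc}+\Sigma_{\rm glob}=o(Q)\qquad(m\to\infty).
\]
\end{prop}

\medskip
\noindent\textbf{Proof of Part 2: the cancellation is impossible.}

Fix a non-zero smooth $\phi_0\ge0$ supported in $[-\delta,\delta]$. We take $\phi(y)=\phi_\xi(y)=\phi_0(y)e^{i\xi y}$ with $\xi\ge0$ fixed. The terms $o(\cdot)$ may depend on $\xi$. The constants in $O(\cdot)$ and $\ll$ do not, unless indicated, once $m$ is large in terms of $\xi$.

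\begin{commentaire}
The local points give a main term, coming from the prime number theorem, and an error $O(Q\log\xi)$. If the main term is large, nothing can cancel it. Otherwise we use the global points, whose contribution fluctuates with $t$ on the larger scale $Q\sqrt\xi$.
\end{commentaire}

The lines that meet $\mathcal B$ are those with $m+aB<k\le m+bB$. On such a line $\Re z(\rho/k)=(m/k)(\gamma-kt)$. By \eqref{count}, \eqref{vk} and \eqref{Phi},
\begin{equation}\label{glob}
\Sigma_{\rm glob}=\sum_{m+aB<k\le m+bB}\ \sum_\rho n_{v_k}(\rho)\,\phi_\xi(\gamma-kt)+o(Q).
\end{equation}
In particular $\Sigma_{\rm glob}\ll Q\log m$.

\begin{lemme}\label{loc}
Put $\nu_\alpha=t/(2\log|\alpha|)$. Then
\[
\Sigma_{\rm loc}=\sum_{\alpha,\omega}\langle e_\alpha\rangle\frac{e^{\omega/t}}{\omega/t}
\Big(\int\phi_\xi(-\nu_\alpha y)e^ydy+o(1)\Big)+O\big(Q\log(2+\xi)\big).
\]
Here $\alpha$ runs over the elements of $\mathcal A$ that occur in $h$, and $\omega\equiv\arg\alpha\pmod{2\pi}$ satisfies $2r_at\log|\alpha|<\omega<2r_bt\log|\alpha|$.
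\end{lemme}

\begin{proof}
The rays avoid the windows. So the rays that meet $\mathcal B$ are those described, and each crosses $\mathcal B$ from bottom to top. Their number is bounded. Fix one, and put $x=\omega/t=2m\log|\alpha|+O(1)$. Its local point with $\log p=x+y$ is $s=(\log|\alpha|+i\omega)/(x+y)$. For bounded $y$,
\[
z(s)=-\nu_\alpha y+O(1/m),
\]
and this may be differentiated twice in $y$.

By \eqref{Phi} and Lemma \ref{bound}, inserting a smooth cut-off near the two ends of the ray changes the sum by $o(Q)$. So the ray contributes $\sum_pe_\alpha(\Fr_p)\psi(\log p-x)+o(Q)$, where $\psi$ has bounded support and
\[
\|\psi(y)-\phi_\xi(-\nu_\alpha y)\|_{C^2}\ll_\xi1/m.
\]
The explicit formula evaluates this sum as
\[
\langle e_\alpha\rangle\int\frac{\psi(y)e^{x+y}}{x+y}dy
-\sum_\rho n_{e_\alpha}(\rho)\int\frac{\psi(y)e^{\rho(x+y)}}{x+y}dy+O(e^{x/2}/x),
\]
where the error accounts for the higher prime powers and the trivial zeros. By ERH and two integrations by parts, the integral attached to $\rho$ is
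\[
\ll\frac{e^{x/2}}x\Big(\frac1{1+(\gamma-\nu_\alpha\xi)^2}+\frac{O_\xi(1/m)}{1+\gamma^2}\Big).
\]
Sum this using \eqref{count}, and note that $e^{x/2}/x\ll|\alpha|^m/m\le Q$.
\end{proof}

\begin{lemme}\label{fluct}
Let $I\subset(0,\infty)$ be a compact interval, $q\ge1$ an integer and $R>0$. For each $m$, let $f_{m,1},\dots,f_{m,q}$ be class functions with $\max_k\|f_{m,k}\|=1$. Put
\[
\mathcal N(t)=\sum_{k=1}^q\sum_\rho n_{f_{m,k}}(\rho)\,\phi_\xi\big(\gamma-(m+k)t\big).
\]
Then
\[
\lim_{\xi\to\infty}\ \limsup_{m\to\infty}\ \mathrm{meas}\{t\in I:|\mathcal N(t)|\le R\log\xi\}=0.
\]
\end{lemme}

\begin{proof}
Let $\chi_0$ be smooth, with values in $[0,1]$, supported in $[-1,1]$ and equal to $1$ near $0$. Define $\varphi$ by $\widehat\varphi(x)=\widehat\phi_0(x-\xi)\chi_0(x/\sqrt{\log m})$. Then $|\varphi-\phi_\xi|(y)\ll_\xi(\log m)^{-2}(1+y^2)^{-1}$. By \eqref{count}, replacing $\phi_\xi$ by $\varphi$ changes $\mathcal N$ by $o(1)$.

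For $T\asymp m$ and $\|f\|\le1$, the explicit formula and ERH give
\begin{align*}
\sum_\rho n_f(\rho)\varphi(\gamma-T)={}&\frac{\widehat\varphi(0)f(1)}{2\pi}\log m+O(1)\\
&-\frac1{2\pi}\sum_{u\ge2}\frac{\Lambda(u)}{\sqrt u}
\Big(f^+(u)\widehat\varphi(\log u)u^{-iT}+f^-(u)\widehat\varphi(-\log u)u^{iT}\Big).
\end{align*}
Here $f^\pm$ are bounded, and $f^\pm(p^d)=f(\Fr_p^{\pm d})$ for $p\notin S$. Keep the terms $f^+(p)$ with $p\notin S$ and $p\le e^{2\xi}$. We obtain
\[
\mathcal N(t)=C_m-\frac1{2\pi}\sum_{p\le e^{2\xi},\ p\notin S}\beta_p(t)p^{-imt}+E(t),
\]
where $C_m$ does not depend on $t$ and
\[
\beta_p(t)=\frac{\log p}{\sqrt p}\,\widehat\phi_0(\log p-\xi)\sum_{k=1}^qf_{m,k}(\Fr_p)p^{-ikt}.
\]

The Dirichlet polynomials left in $E$ have length at most $e^{\sqrt{\log m}}=o(m)$. The squares of their coefficients have a sum bounded independently of $\xi$. Indeed, the higher prime powers give a convergent series, and $\widehat\varphi(\pm\log p)\ll(\log p)^{-2}$ in the remaining terms with $p\notin S$. The mean value theorem gives $\int_I|E|^2\ll1$. Hence $|E|\le\log\xi$ outside a set of measure $O((\log\xi)^{-2})$.

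Fix $\xi$, and take a sequence of $m$ that realizes the upper limit. We may assume that $f_{m,k}\to f_k$ and that $\Re C_m$ converges in $[-\infty,\infty]$. The numbers $\log p$ are linearly independent over $\Q$. By the Riemann--Lebesgue lemma, $(t,(p^{-imt})_{p\le e^{2\xi}})$ becomes equidistributed in the product of $I$ and a torus. It therefore suffices to bound, uniformly in $t$, the probability that
\[
\Re\sum_p\beta_p(t)X_p
\]
lies in a given interval of length $4\pi(R+2)\log\xi$. Here the $X_p$ are independent and uniform on the unit circle, and $\beta_p$ is formed with the $f_k$.

The summands are bounded independently of $\xi$, and the variance is $\sigma^2=\frac12\sum|\beta_p(t)|^2$. Since $\phi_0\ge0$ and $\delta<1$, we have $|\widehat\phi_0|\gg1$ on $[-1,1]$. Chebotarev's theorem, applied to the primes with $|\log p-\xi|\le1$, gives for large $\xi$
\[
\sigma^2\gg\xi\sum_{g\in\Gamma}\int_{\xi-1}^{\xi+1}\Big|\sum_kf_k(g)e^{-iktx}\Big|^2dx-o(\xi)\gg\xi.
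\]
The last step holds because the $q$ exponentials are linearly independent on an interval of length $2$, uniformly in $\xi$ and $t\in I$. By the Berry--Esseen inequality, the probability is $O_R(\log\xi/\sqrt\xi)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{indep}]
Let $\lambda_1$ be the maximum of $1$ and of the $|\alpha|$ with $\langle e_\alpha\rangle\ne0$. We distinguish two cases according to the pair $(j,l)$.

\emph{Case A: $\lambda_1^2>\lambda$.} Take $\xi=0$. In Lemma \ref{loc} the $\alpha$ of modulus $\lambda_1$ dominate, and they share the same $\nu_\alpha$. Thus
\[
\Sigma_{\rm loc}=\frac{c(t)}m\Big(\sum_{|\alpha|=\lambda_1}\langle e_\alpha\rangle\sum_\omega e^{\omega/t}+o(\lambda_1^{2m})\Big),\qquad c(t)\asymp1.
\]
By \eqref{B}, each $\alpha$ contributes at least one $\omega$. The $\omega$ are distinct and lie in an interval of bounded length. Let $\omega_0$ be the least of them, so that $e^{\omega_0/t}\asymp\lambda_1^{2m}$. The differences $\omega-\omega_0$ belong to a finite set independent of $m$ and $t$.

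The double sum divided by $e^{\omega_0/t}$ is therefore the value at $t$ of one of finitely many exponential sums in $1/t$. Each of these is analytic and not identically zero. Fix a compact interval $I\subset I_0$ on which none of them vanishes, for any pair in Case A. For $t\in I$ we get $|\Sigma_{\rm loc}|\gg\lambda_1^{2m}/m$. This is of larger order than $Q\log m$, contrary to \eqref{glob} and Proposition \ref{box}. So Case A does not occur for $t\in I$ and large $m$.

\emph{Case B: $\lambda_1^2\le\lambda$.} Take $\xi\ge2$. Lemma \ref{loc} gives $\Sigma_{\rm loc}\ll Q\log\xi$. By \eqref{glob} and Proposition \ref{box},
\begin{equation}\label{last}
\sum_{m+aB<k\le m+bB}\ \sum_\rho n_{v_k}(\rho)\,\phi_\xi(\gamma-kt)\ll Q\log\xi.
\end{equation}
By Lemma \ref{fact} and \eqref{B}, the largest $\|v_k\|$ in this range is $\asymp Q$. Divide by it, and apply Lemma \ref{fluct} with $q=NB$ to each of the finitely many quadruples $(j,l,a,b)$. For $\xi$ large enough, and then $m$ large, the $t\in I$ that satisfy \eqref{last} for some quadruple have measure less than $\mathrm{meas}(I)/2$. But Case B occurs for every $t\in I$. This contradiction proves the theorem.
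\end{proof}

\section{Application to the counting series of abelian extensions.}

We prove Theorem \ref{abel}. The decomposition into Euler products is due to Wright \cite{Wr} (see also \cite{FLN}), and the description of their coefficients as characters to Alberts \cite{A1}. We derive both in the form that we need, and then check that a non-unitary term survives.

\subsection{Decomposition into Euler products.}

Put $n=|G|$. Choose $S$ to contain the primes dividing $n$ and those ramified in $K$, and so large that the ring of $S$-integers of $K$ is principal. Let $E$ be its unit group, and let $\Sigma$ be the set of places of $K$ above $S$ and $\infty$. Put $U_v=K_v^\times$ for $v\in\Sigma$, and $U_v=\mathcal O_v^\times$ otherwise. The id\`ele class group is $C_K=(\prod_vU_v)/E$.

A continuous homomorphism $\psi:C_K\to G$ is thus a family of homomorphisms $\psi_v:U_v\to G$, almost all trivial, whose product is trivial on $E$. Let $w(\psi)=\prod_vw_v(\psi_v)$ be the norm of the product of the finite conductors of the $\chi\circ\psi$, for $\chi\in\widehat G$. In the conductor case, take their least common multiple instead. For surjective $\psi$, this is the norm of the discriminant, respectively the conductor, of the corresponding extension. If $v\notin\Sigma$ and the image of $\psi_v$ has order $r$, then $w_v(\psi_v)=(Nv)^{\iota(r)}$, where
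\[
\iota(r)=n(1-1/r)\quad\text{(discriminant)},\qquad\iota(r)=\min(1,r-1)\quad\text{(conductor)}.
\]

For a subgroup $H\le G$, the dual of the finite group $\Hom(E,H)$ is $X_H=E\otimes\widehat H$. M\"obius inversion over the subgroups and orthogonality of characters give, for $\Re s>1$,
\begin{equation}\label{poisson}
|\mathrm{Aut}\,G|\,D(s)=\sum_{H\le G}\frac{\mu(H,G)}{|X_H|}\sum_{x\in X_H}\prod_v\ \sum_{\psi_v:U_v\to H}\langle\psi_v|_E,x\rangle\,w_v(\psi_v)^{-s}.
\end{equation}

Let $L$ be the normal closure over $\Q$ of $K(\mu_n,E^{1/n})$. It is unramified outside $S$. Write $x=\sum_ku_k\otimes\chi_k$ and fix roots $u_k^{1/n}$. For $g\in\Gal(L/K)$ and $a\in\Hom(\mu_n,H)$, put
\[
\epsilon(g,a)=\prod_k\chi_k\big(a(g\,u_k^{1/n}/u_k^{1/n})\big).
\]
By the cocycle relation, $g\cdot[a]=\epsilon(g,ga)[ga]$ defines a representation of $\Gal(L/K)$ on the vector space with basis $\Hom(\mu_n,H)$. We give $[a]$ the degree $\iota(|\mathrm{im}\,a|)$. The part of degree $0$ is then the trivial representation.

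Let $g$ be a Frobenius element at $v\notin\Sigma$. The $a$ fixed by $g$ are those trivial on $\mu_n^{Nv-1}$. The Kummer map $u\mapsto g\,u^{1/n}/u^{1/n}$ is an isomorphism from $U_v/U_v^n$ onto $\mu_n/\mu_n^{Nv-1}$. It identifies the fixed $a$ with the $\psi_v$, and $\epsilon(g,a)$ with $\langle\psi_v|_E,x\rangle$. Hence the factor at $v$ in \eqref{poisson} is the graded trace of $g$ at $X=(Nv)^{-s}$.

Now take the tensor induction of this graded representation to $\Gamma=\Gal(L/\Q)$. Its graded trace is a polynomial $h_{H,x}\in\mathcal H$. For $p\notin S$, its value at $\Fr_p$ and $X=p^{-s}$ is the product of the factors at the $v\mid p$. Therefore
\[
|\mathrm{Aut}\,G|\,D(s)=\sum_{H,x}P_{H,x}(s)\,Z(s,h_{H,x}),
\]
where the $P_{H,x}$ are Dirichlet polynomials supported on integers composed of primes of $S$. After collecting equal $h_{H,x}$, this is a sum as in the Main Theorem.

\subsection{The surviving term.}

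If $n=2$, every factor at $v\notin\Sigma$ is $1$ or $1\pm(Nv)^{-s}$. All the $h_{H,x}$ are then unitary, and $D$ is meromorphic on $\C$.

Let $n>2$. At the identity of $\Gamma$, the polynomial $h_{G,0}$ equals
\[
\Big(\sum_{y\in G}X^{\iota(|\langle y\rangle|)}\Big)^{[K:\Q]}.
\]
The leading coefficient of the inner sum is the number of elements of maximal order in the discriminant case, and $n-1$ in the conductor case. Both exceed $1$. So this polynomial has a root in $|X|<1$, and $h_{G,0}$ is not unitary.

It remains to compute its total coefficient. Suppose that $h_{H,x}=h_{G,0}$, and put $X=1$. At the identity of $\Gamma$ we find $|H|^{[K:\Q]}=n^{[K:\Q]}$, so $H=G$. At the $\Fr_p$ we find $\sum_{\psi_v}\langle\psi_v|_E,x\rangle\ne0$ for all $v\notin\Sigma$. Thus $x$ lies in the subgroup $X^0\subset X_G$ orthogonal to every $\psi_v$ with $v\notin\Sigma$. Conversely, $h_{G,x}=h_{G,0}$ for all $x\in X^0$. The total coefficient is therefore
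\[
\sum_{x\in X^0}P_{G,x}(s)=\frac{|X^0|}{|X_G|}\sum_{(\psi_v)_{v\in\Sigma}\perp X^0}\ \prod_{v\in\Sigma}w_v(\psi_v)^{-s}.
\]
Its coefficients are non-negative and the trivial family contributes, so it is not zero. Assertions (ii) and (iii) of the Main Theorem now give Theorem \ref{abel}. \qed

\begin{rqs}
Theorem \ref{abel} remains true if we count only the extensions with prescribed completions at finitely many places, provided that one such extension exists. Put these places in $\Sigma$ and restrict the $\psi_v$ accordingly. The existing extension gives a family orthogonal to $X^0$, so the last sum is again non-zero.
\end{rqs}

\begin{thebibliography}{99}
\bibitem{A1} B. Alberts, \emph{Power savings for counting (twisted) abelian extensions of number fields}, arXiv:2402.03475.
\bibitem{A2} B. Alberts, \emph{Explicit analytic continuation of Euler products}, arXiv:2406.18190.
\bibitem{BP} E. Bombieri and A. Perelli, \emph{Distinct zeros of $L$-functions}, Acta Arith. 83 (1998).
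\bibitem{Bo} \'E. Borel, \emph{Sur les z\'eros des fonctions enti\`eres}, Acta Math. 20 (1897).
\bibitem{Ca} H. Cartan, \emph{Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es lin\'eaires lacunaires et leurs applications}, Ann. Sci. \'Ecole Norm. Sup. 45 (1928).
\bibitem{Da} G. Dahlquist, \emph{On the analytic continuation of Eulerian products}, Ark. Mat. 1 (1952).
\bibitem{Es} T. Estermann, \emph{On certain functions represented by Dirichlet series}, Proc. London Math. Soc. (2) 27 (1928).
\bibitem{FLN} C. Frei, D. Loughran and R. Newton, \emph{The Hasse norm principle for abelian extensions}, Amer. J. Math. 140 (2018).
\bibitem{Fu} A. Fujii, \emph{On the zeros of Dirichlet $L$-functions I}, Trans. Amer. Math. Soc. 196 (1974).
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.
\bibitem{KMP} J. Kaczorowski, G. Molteni and A. Perelli, \emph{Linear independence in the Selberg class}, C. R. Math. Acad. Sci. Soc. R. Can. 21 (1999).
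\bibitem{Ku} N. Kurokawa, \emph{On the meromorphy of Euler products I, II}, Proc. London Math. Soc. (3) 53 (1986).
\bibitem{Li} B. Liu, \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, arXiv:2612.28560.
\bibitem{Mo} B. Z. Moroz, \emph{On a class of Dirichlet series associated to the ring of representations of a Weil group}, Proc. London Math. Soc. (3) 56 (1988).
\bibitem{Wr} D. J. Wright, \emph{Distribution of discriminants of abelian extensions}, Proc. London Math. Soc. (3) 58 (1989).
\end{thebibliography}

\end{document}
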